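\documentclass[12pt]{iopart}
\usepackage{amsfonts}
\newtheorem{theorem}{Theorem}
\newcommand{\ve}{{\bf e}}
\newcommand{\vx}{{\bf x}}
\newcommand{\vy}{{\bf y}}
\newcommand{\vn}{{\bf n}}
\newcommand{\vt}{{\bf t}}
\newcommand{\vp}{{\bf p}}

\begin{document}

\title[Aharonov-Bohm effect for a convex core]{Persistence of the Aharonov-Bohm effect in conical space for a vortex core of arbitrary convex shape}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Scattering of a nonrelativistic particle by an impenetrable magnetic vortex in conical space is studied for an arbitrary convex core, with no assumption of symmetry or smoothness. The short-wavelength amplitude is obtained at all angles, with a proven mean-square error bound. It yields a necessary and sufficient condition for the cross section to keep its dependence on the flux away from the diffraction peaks. This never happens if the deficit angle is nonpositive, and it happens for every core, at a suitable incidence, if the deficit angle exceeds $\pi$. In between, the shape of the core decides. At any fixed angular resolution the classical cross section is recovered.
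\end{abstract}

\noindent{\it Keywords}: Aharonov-Bohm effect, conical space, diffraction, classical limit

\section{Introduction}

In 1959, Aharonov and Bohm \cite{AB} showed that a magnetic flux scatters charged particles which never enter it. Their vortex was infinitely thin. A vortex of finite radius $r_{\rm c}$ \cite{Rui,Ola} brings a length into the problem, and one can ask how much of the effect is left when the wave number $k$ is large compared with $1/r_{\rm c}$.

In 1988, 't~Hooft \cite{Ho} and Deser and Jackiw \cite{DJ} solved the scattering problem on a cone, which is the geometry outside a cosmic string. Flux and finite thickness were included in \cite{SM}. In 2010, Sitenko and Vlasii \cite{SV1} stressed that the differential cross section of a circular vortex depends on the flux even as $k\to\infty$, provided the deficit angle $2\pi\eta$ is positive. They asked why such spaces have different short-wavelength and classical limits. In \cite{SV2} they added the Fraunhofer peaks, attributed the persistence to diffraction in converging rays, and noted that the flux drops out of the integrated cross section. Robin boundary conditions and penetrable vortices were then treated in Euclidean space \cite{SV3}. All these calculations sum partial waves, and so they require a circular core.

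Other shapes have been studied in diffraction theory, without flux or conicity. For smooth obstacles of positive curvature, Majda \cite{Maj} proved the ray formula for the amplitude, and Melrose and Taylor \cite{MT} described the forward peak and the corrections to the Kirchhoff approximation. Chandler-Wilde and Langdon \cite{CL} analysed convex polygons by means of the Green function of a half-plane. The Kirchhoff approximation for a particular polyhedral body was justified in \cite{LSV}.

In the present paper the short-wavelength problem is solved for every convex core, every flux and every $\eta<1$. The amplitude is given by theorem~1. The main result is theorem~2: away from the diffraction peaks, the flux disappears from the cross section if and only if the classical cross sections belonging to different winding numbers are mutually singular measures. In particular, a positive deficit angle is necessary for the persistence found in \cite{SV1}, but it is not sufficient, and there is a second threshold at $\eta=1/2$.

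\section{Convex vortex core and conical space}

Put $\beta=1-\eta>0$ and $\alpha=\Phi/\Phi_0$, where $\Phi$ is the vortex flux and $\Phi_0$ is the London flux quantum. Outside the core the hamiltonian is
\begin{equation}
{\rm H}=-\frac{\hbar^2}{2m}\left[\partial_r^2+\frac1r\partial_r+\frac{1}{\beta^2r^2}(\partial_\varphi-i\alpha)^2\right],
\end{equation}
and the wave function $\psi$ vanishes at the edge of the core. Following Berry's idea of unwinding the angle \cite{Ber}, we let $\theta=\beta(\varphi-\pi)$ range over the real line and set $u=e^{-i\alpha(\varphi-\pi)}\psi$. On the resulting flat covering surface
\begin{equation}
(\nabla^2+k^2)u=0,\qquad u(r,\theta+2\pi\beta)=e^{-2\pi i\alpha}u(r,\theta).\label{helm}
\end{equation}
We write $\ve_\theta=(\cos\theta,\sin\theta)$, $\vx=r\ve_\theta$ and $\theta_l=\theta+2\pi\beta l$, $l\in\mathbb{Z}$.

The core is the set $r\le r_{\rm c}(\theta)$, where $r_{\rm c}$ has period $2\pi\beta$ and $0<a\le r_{\rm c}\le b$. Our only assumption is convexity: $g=1/r_{\rm c}$ satisfies $g''+g\ge0$ in the sense of distributions. Corners and straight sides are allowed.

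Let $\vy(s)$ be the edge, parametrized by arc length, with outward normal $\vn=\ve_\nu$ and tangent $\vt=\ve_{\nu+\pi/2}$. The angle $\nu$ is chosen within $\pi/2$ of the polar angle of $\vy$. It is nondecreasing in $s$, and at a corner it takes all intermediate values. Put $h(\nu)=\vy\cdot\vn$. By Sturm comparison, $g(\theta)\ge\cos(\theta-\nu)/h(\nu)$ within the angle $\pi$ of the point of contact. Hence the half-plane
\begin{equation}
\Pi_\nu=\{|\theta-\nu|<\pi/2,\ \vx\cdot\ve_\nu>h(\nu)\}
\end{equation}
lies outside the core.

The shape will enter through the measure ${\cal L}$ which assigns to a set of angles $\nu$ the length of the part of the edge having these normals. This measure has period $2\pi\beta$. Its atoms are the straight sides, and the density ${\cal L}'$ of its absolutely continuous part is the radius of curvature.

Let the particles arrive from the direction $\theta=0$. Choose points $\vp_\pm$ of the edge with $\nu=\pm\pi/2$, and let $\Gamma$ be the illuminated arc between them. A classical particle which hits $\Gamma$ leaves in the direction $2\nu$. The classical cross section $\sigma_l$ for winding number $l$ is therefore the measure defined by
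\begin{equation}
\int\chi\,d\sigma_l=\int_\Gamma\chi(2\nu-2\pi\beta l)\cos\nu\,ds\label{class}
\end{equation}
for continuous $\chi$. It is concentrated on $|\theta_l|<\pi$. Particles which miss the core leave in the directions $\theta=\pm\pi$ modulo $2\pi\beta$, which we call singular.

\section{Quantum-mechanical scattering by a convex core}

The incident wave is $u_0=e^{-ik\ve_0\cdot\vx}$. Its converging part at large $r$ is $\gamma\delta(\theta)r^{-1/2}e^{-ikr}$, where
\[
\gamma=e^{i\pi/4}\sqrt{2\pi/k}.
\]
Let $F_\alpha(\theta)r^{-1/2}e^{ikr}$ be the diverging part of the corresponding solution of (\ref{helm}). Thus $F_\alpha$ is a distribution, proportional to the kernel of the $S$-matrix. Away from the singular directions it is smooth, and $|F_\alpha|^2d\theta$ is the differential cross section. (The amplitude of \cite{SV1} is $\beta F_\alpha$ up to a phase, and the cross sections there carry an extra factor $\beta$.)

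We determine $F_\alpha$ by testing it. Let $G$ be a finite sum of harmonics $e^{i(n+\alpha)\theta/\beta}$, $n\in\mathbb{Z}$, with $\|G\|=1$, where $\|\cdot\|$ is the $L^2$ norm over one period. Let $V$ solve (\ref{helm}) with $\alpha$ replaced by $-\alpha$, vanish at the edge, and satisfy
\begin{equation}
V=r^{-1/2}\left[G(\theta)e^{-ikr}+\widetilde G(\theta)e^{ikr}\right]+O(r^{-3/2}).\label{V}
\end{equation}
Existence and uniqueness follow from Rellich's lemma and the Fredholm alternative as in the plane \cite{CK}, since only the orders of the Hankel functions at $r>b$ are changed. As in the plane, $\widetilde G$ is smooth and (\ref{V}) may be differentiated. Green's formula for the pairs $V,\overline V$ and $u,V$ gives unitarity and reciprocity:
\begin{equation}
\|\widetilde G\|=1,\qquad \int_0^{2\pi\beta}F_\alpha G\,d\theta=\gamma\widetilde G(0).\label{rec}
\end{equation}

In the rest of this section the edge is smooth, $k=1$ and $a\ge1$. Here and in section~4, $C$ denotes constants depending only on $\eta$ and $b/a$.

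Two exact relations are needed. For the first, apply Green's formula to $u_0$ and $V$ in the region bounded by $\Gamma$, the half-lines $\vp_\pm-\tau\ve_0$ $(\tau>0)$ and a large circular arc. We have $V=0$ on $\Gamma$ and $\partial_nu_0=0$ on the half-lines. The arc contributes
\[
\fl i\sqrt r\int_{-\pi}^{\pi}e^{-ir\cos\theta}\left[(\cos\theta-1)Ge^{-ir}+(\cos\theta+1)\widetilde Ge^{ir}\right]d\theta+O(r^{-1/2}).
\]
Its limit is determined by the stationary points $0$ and $\pm\pi$, and we find
\begin{eqnarray}
\gamma\widetilde G(0)=\frac{\overline\gamma}{2}[G(\pi)+G(-\pi)]+\frac1{2i}\int_\Gamma u_0\,\partial_nV\,ds+T_++T_-,\label{green}\\
T_\pm=\frac{u_0(\vp_\pm)}{2i}\int_0^\infty e^{i\tau}\partial_nV(\vp_\pm-\tau\ve_0)\,d\tau.\label{T}
\end{eqnarray}
On a tangent line, $\partial_n$ always refers to the normal at the point of contact. By (\ref{V}), $\partial_nV=O(\tau^{-3/2})$ there.

The second relation is obtained as in \cite{CL}. Green's formula with the Dirichlet Green function of $\Pi_\nu$ gives, for $z>0$,
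\[
\fl V(\vy+z\vn)=V_\nu(\vy+z\vn)-V_\nu(\vy-z\vn)+z\int_{-\infty}^\infty Q\left(\sqrt{\tau^2+z^2}\right)V(\vy+\tau\vt)\,d\tau.
\]
Here $V_\nu(\vx)=\gamma^{-1}\int_{|\theta-\nu|<\pi/2}G(\theta)e^{-i\ve_\theta\cdot\vx}d\theta$ comes from the arc at infinity, and
\begin{equation}
Q(\tau)=\frac{iH_1^{(1)}(\tau)}{2\tau}=\frac1\pi\int_0^\infty e^{(i-w)\tau}\sqrt{w^2-2iw}\,dw\label{Q}
\end{equation}
by Hankel's integral. Since $V(\vy+\tau\vt)=O(\tau^2)$ at small $\tau$, we may divide by $z$ and let $z\to0$:
\begin{equation}
\fl \partial_nV(\vy)=-\frac{2i}{\gamma}\int\cos_+(\theta-\nu)e^{-i\ve_\theta\cdot\vy}G(\theta)\,d\theta+\int_{-\infty}^\infty Q(|\tau|)V(\vy+\tau\vt)\,d\tau.\label{half}
\end{equation}
The function $\cos_+x$ equals $\cos x$ for $|x|<\pi/2$ and zero for all other real $x$.

We also need bounds on $V$ which do not involve the curvature. We first show that, for every edge point $\vy$ with normal $\ve_\nu$ and every $R>0$,
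\begin{equation}
\int_{\Pi_\nu\cap\{|\vx-\vy|<R\}}\left[|\nabla V|^2+(1+R^{-2})|V|^2\right]d^2x\le CR.\label{morrey}
\end{equation}
This is an estimate of Morrey-Campanato type \cite{PV}, and we use a Morawetz multiplier \cite{ML}. Extend $V$ by zero into the core. Take polar coordinates centred either at the apex (with $\theta$ in one period) or at $\vy$ (with $r<a$). In both cases convexity gives $\vx\cdot\vn\ge0$ on the edge, where $\vx$ is measured from the centre. The field
\[
{\bf Z}={\rm Re}\left[(2\vx\cdot\nabla\overline V+\overline V)\nabla V\right]+\vx\left(|V|^2-|\nabla V|^2\right)
\]
has divergence $|\nabla V|^2+|V|^2$, and ${\bf Z}\cdot\vn=\vx\cdot\vn\,|\partial_nV|^2\ge0$ on the edge. Let $N(r)$ be the integral of $|\nabla V|^2+|V|^2$ up to radius $r$, and let $N_0(r)=\int|V|^2d\theta$. The divergence theorem gives $N\le rN'-2\int|\partial_\theta V|^2d\theta+rN_0'/2$, that is,
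\begin{equation}
\frac{d}{dr}\,\frac{N+N_0/2}{r}\ge\frac2{r^2}\int\left(|\partial_\theta V|^2-\frac14|V|^2\right)d\theta.\label{mono}
\end{equation}

With the centre at the apex, $N/r\to4$ and $N_0\to0$ at infinity, by (\ref{V}) and (\ref{rec}). Put $X=\sup_{r\ge1}N/r$. Since $N_0\le N'/r$, integration of (\ref{mono}) yields
\[
X\le4+\frac12\int_1^\infty\frac{N'}{r^3}\,dr\le4+\frac32\int_1^\infty\frac{N}{r^4}\,dr\le4+\frac34X,
\]
so $X\le16$. The domain in (\ref{morrey}) lies within distance $b+R$ of the apex and subtends an angle of at most $\pi$. This proves (\ref{morrey}) for $R\ge a/2$.

With the centre at $\vy$, the same argument gives $N(a)\le Ca$. Hence $(N+N_0/2)/r\le C$ at some $r\in(a/2,a)$. Each circle of radius $r<a$ meets the core, so $\int|V|^2d\theta\le4\int|\partial_\theta V|^2d\theta$, and the right-hand side of (\ref{mono}) is nonnegative. Thus $N(R)\le CR$ for $R\le a/2$, and the integral of $|V|^2$ up to radius $R$ is at most $4R^2N(R)$. This completes the proof of (\ref{morrey}).

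From (\ref{morrey}) we pass to the tangent lines. Let $q(\tau)$ be supported in $[R/2,2R]$, with $|q|+R|q'|\le1$, and put
\[
v(z)=\int q(\tau)e^{i\tau}V(\vy\pm\tau\vt+z\vn)\,d\tau,\qquad d=\min(R,R^{1/2}).
\]
The Helmholtz equation and an integration by parts give $v''=\int q'e^{i\tau}(\partial_\tau-i)V\,d\tau$. By the Schwarz inequality and (\ref{morrey}), the norms of $v$ and $v''$ in $L^2(0,d)$ are at most $Cd^2$ and $C$. The rescaled Sobolev inequality
\[
|v(0)|+d|v'(0)|\le Cd^{-1/2}\left(\|v\|_{L^2(0,d)}+d^2\|v''\|_{L^2(0,d)}\right)
\]
then shows that, along either tangent half-line,
\begin{equation}
\left|\int qe^{i\tau}V\,d\tau\right|\le Cd^{3/2},\qquad\left|\int qe^{i\tau}\partial_nV\,d\tau\right|\le Cd^{1/2}.\label{tube}
\end{equation}

\section{Scattering amplitude at short wavelengths}

We restore $k$ and define $A=A_0+A_++A_-$ on the real line by
\begin{eqnarray}
A_0(\theta)=-\frac1\gamma\int_\Gamma\cos_+(\theta-\nu)\,e^{-ik(\ve_0+\ve_\theta)\cdot\vy}\,ds,\label{A0}\\
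A_\pm(\theta)=\frac{\gamma}{2\pi}\,\frac{e^{-ik(\ve_0+\ve_\theta)\cdot\vp_\pm}}{\pm\theta-\pi+i0}\qquad{\rm for}\ |\theta\mp\pi|<1,\label{Apm}
\end{eqnarray}
with $A_\pm=0$ elsewhere. The term $A_0$ is a diffraction integral of Rayleigh-Sommerfeld type, and it vanishes for $|\theta|\ge\pi$. The terms $A_\pm$ contain the unscattered beams and the Fraunhofer peaks. None of them depends on the flux.

\begin{theorem}
Let the core be convex and $ka\ge1$. Let $\epsilon\in(0,1]$ be such that each of the two arcs $|\nu\mp\pi/2|\le\epsilon$ has length at most $1/(k\epsilon^2)$. Then, for every $\alpha$ and every choice of $\vp_\pm$,
\begin{equation}
\Bigl\|F_\alpha(\theta)-\sum_le^{2\pi i\alpha l}A(\theta_l)\Bigr\|\le\frac{C}{\sqrt{k\epsilon}},\label{main}
\end{equation}
where $C$ depends only on $\eta$ and $b/a$. In particular, the left-hand side never exceeds $C(b/k)^{1/4}$.
\end{theorem}

The last statement follows on taking $\epsilon=\frac12(kb)^{-1/2}$, since the arcs are never longer than $2b/\cos1<4b$.

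To prove (\ref{main}), set $k=1$ by scaling. By (\ref{rec}) and duality it suffices to show that
\begin{equation}
\Bigl|\gamma\widetilde G(0)-\int_{-\infty}^\infty AG\,d\theta\Bigr|\le C\epsilon^{-1/2}.\label{goal}
\end{equation}
We assume at first that the edge is smooth, and examine the terms of (\ref{green}).

{\it The illuminated arc.} The first term of (\ref{half}), inserted in (\ref{green}), gives exactly $\int A_0G\,d\theta$. In the second term the half-lines $\tau>0$ and $\tau<0$ are exchanged by reflecting the whole problem, so we treat $\tau>0$ only. By (\ref{Q}), its contribution is a constant multiple of
\begin{equation}
E=\int_0^\infty dw\,\sqrt{w^2-2iw}\int_\Gamma u_0D\,ds,\label{E}
\end{equation}
where we introduce
\[
\fl D=\int_0^\infty e^{(i-w)\tau}V(\vy+\tau\vt)\,d\tau,\qquad D_1=\int_0^\infty\tau e^{(i-w)\tau}\partial_nV(\vy+\tau\vt)\,d\tau.
\]
Put $d_w=\min(w^{-1},w^{-1/2})$. A dyadic partition of unity in $\tau$ and (\ref{tube}) give
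\begin{equation}
|D|\le Cd_w^{3/2},\qquad|D_1|\le Cw^{-1}d_w^{1/2}.\label{D}
\end{equation}
Along the edge we have $V=0$, $du_0/ds=iu_0\sin\nu$ and $d\vt=-\vn\,d\nu$. Therefore
\[
d(u_0D)=\Omega\,u_0D\,ds-u_0D_1\,d\nu,\qquad\Omega=w-i(1-\sin\nu),
\]
and on any subarc of $\Gamma$
\begin{equation}
\int u_0D\,ds=\left[\frac{u_0D}{\Omega}\right]+\int u_0\left(\frac{iD\cos\nu}{\Omega^2}+\frac{D_1}{\Omega}\right)d\nu,\label{parts}
\end{equation}
where the square bracket is the difference of the endpoint values. This is the decisive step. The length of the edge has been exchanged for the angle through which it turns, and that angle is at most $\pi$ whatever the shape.

Let $\omega=\pi/2-\nu\in[0,\pi]$. Then $|\cos\nu|\le\omega$ and $|\Omega|^{-1}\le C/(w+\omega^2)$. For $w\ge\epsilon^2$ we apply (\ref{parts}) to all of $\Gamma$. As $\int_0^\pi d\omega/(w+\omega^2)\le\pi d_w$, the result is at most $Cd_w^{3/2}/w$. For $w<\epsilon^2$, the arc $\omega\le\epsilon$ contributes at most $C\epsilon^{-2}w^{-3/4}$, by (\ref{D}) and the hypothesis on its length. On the remaining arc, (\ref{parts}) gives at most $C(\epsilon^{-2}w^{-3/4}+\epsilon^{-1}w^{-5/4})$. Both bounds are at most $C\epsilon^{-1}w^{-5/4}$. The square root in (\ref{E}) is bounded by $C/d_w$, and so
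\begin{equation}
|E|\le\frac C\epsilon\int_0^{\epsilon^2}w^{-3/4}dw+C\int_{\epsilon^2}^\infty d_w^{1/2}\,\frac{dw}{w}\le C\epsilon^{-1/2}.
\end{equation}

{\it The shadow boundaries.} By the same symmetry it suffices to consider $T_+$. Let $\chi_1(x)$ be smooth, equal to $0$ for $x\le4$ and to $1$ for $x\ge8$. Inserting $\chi_1(\epsilon^2\tau)$ in (\ref{T}) changes $T_+$ by at most $C\epsilon^{-1/2}$, as one sees by summing (\ref{tube}) over dyadic $R\le16\epsilon^{-2}$.

Write $\vx=\vp_++\rho\,\ve_{\pi+\phi}$. The sector $\rho>4\epsilon^{-2}$, $|\phi|<\epsilon/2$ lies in $\Pi_{\pi/2+\epsilon}$. Indeed, $\vp_+$ is within $\epsilon^{-2}$ of the point of contact of this half-plane and within $\epsilon^{-1}$ of its boundary line, while $\ve_{\pi+\phi}\cdot\ve_{\pi/2+\epsilon}\ge\epsilon/4$. In the sector we use Sommerfeld's diffracted wave \cite{Som},
\[
\fl W=e^{i\rho}\,\Psi\left(\sqrt{2\rho}\,\sin\frac\phi2\right),\qquad\Psi(x)=\frac12\,{\rm sgn}(x)\,e^{-ix^2}{\rm erfc}\left(e^{-i\pi/4}|x|\right).
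\]
It solves the Helmholtz equation for $\phi\ne0$. Across $\phi=0$ it jumps by $e^{i\rho}$, and its normal derivative is continuous. For $x\neq0$ one has $|\Psi|\le C(1+|x|)^{-1}$ and $|\Psi'|\le C(1+|x|)^{-2}$, and $\Psi\sim e^{i\pi/4}/(2\sqrt\pi x)$ at infinity.

Let $\chi=\chi_1(\epsilon^2\rho)\chi_2(\phi/\epsilon)$, where $\chi_2$ is smooth, even, equal to $1$ near $0$ and supported in $(-1/2,1/2)$. Off the axis, $|(\nabla^2+1)(\chi W)|\le C\epsilon^{-3}\rho^{-5/2}$. By (\ref{morrey}), the integral of $|V|$ over the part $R<\rho<2R$ of the sector is at most $C\epsilon^{1/2}R^{3/2}$. Summing over dyadic $R$, we see that the integral of $|V(\nabla^2+1)(\chi W)|$ is at most $C\epsilon^{-1/2}$. Green's formula in the two halves of the sector now gives
\[
\fl \int_0^\infty\chi_1e^{i\tau}\partial_nV\,d\tau=\lim_{\rho\to\infty}\int\chi_2\,(V\partial_\rho W-W\partial_\rho V)\,\rho\,d\phi+O(\epsilon^{-1/2}).
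\]
By (\ref{V}), the last integrand is $2i\chi_2\sqrt\rho\,\Psi\,G(\theta)e^{-i\ve_\theta\cdot\vp_+}+O(\rho^{-1/2})$, with $\theta=\pi+\phi$. Since $\Psi$ is odd, the limit is a principal value:
\begin{equation}
\fl T_+=\frac{\gamma}{2\pi}\,{\rm p.v.}\!\int\frac{\chi_2(\phi/\epsilon)}{2\sin(\phi/2)}\,e^{-i(\ve_0+\ve_\theta)\cdot\vp_+}G(\theta)\,d\phi+O(\epsilon^{-1/2}).
\end{equation}
The fraction in the integrand differs from $1/\phi$ by $O(\epsilon^{-1/2})$ in $L^2(-1,1)$. The delta-function in (\ref{Apm}) has coefficient $-i\gamma/2=\overline\gamma/2$, which accounts for the first term of (\ref{green}). This proves (\ref{goal}) for a smooth edge.

{\it General convex cores.} We first note that the choice of $\vp_\pm$ is immaterial. If $\vp_+$ is moved downstream by a distance $\ell\le\epsilon^{-2}$ along a straight side, then $A(\pi+\phi)$ changes by
\begin{equation}
\fl \frac{\gamma}{2\pi}\,e^{-i(\ve_0+\ve_\theta)\cdot\vp_+}\left[e^{i\ell(1-\cos\phi)}-1\right]\left[\frac{{\bf 1}_{|\phi|<1}}{\phi}-{\bf 1}_{-\pi<\phi<0}\cot\frac\phi2\right].\label{shift}
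\end{equation}
The $L^2$ norm of this function is at most $C\ell^{1/4}\le C\epsilon^{-1/2}$. The same holds for $\vp_-$.

Now mollify $g$. This gives smooth convex cores with the same $a$ and $b$, for which $g_j\to g$ uniformly and $g_j'\to g'$ boundedly at the continuity points of $g'$. For large $j$ they satisfy the hypothesis with $\epsilon/2$. Along a subsequence their grazing points converge to a possible choice of $\vp_\pm$, and then the integrals in (\ref{goal}) converge. The solutions $V_j$ are locally bounded in $H^1$, because $X\le16$. Any weak limit vanishes on the core, solves the Helmholtz equation outside it and has the converging part $G$, so it equals $V$. The convergence is smooth near the circle $r=2b$, whence $\widetilde G_j(0)\to\widetilde G(0)$. Thus (\ref{goal}) passes to the limit, and theorem~1 is proved.

In particular, the error in (\ref{main}) is $O(k^{-1/3})$ if the curvature is bounded below. It is $O(k^{-1/2})$ for a polygon with no side at $\nu=\pm\pi/2$. If there is such a side, of length $\ell$, then (\ref{shift}) shows that the approximations belonging to its two ends differ by the exact order $(\ell/k)^{1/4}$. Hence the exponent $1/4$ in the theorem cannot be increased.

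\section{Dependence of the cross section on the flux}

Let $I$ be a compact interval of angles containing no singular direction. We measure the Aharonov-Bohm effect in $I$ by
\begin{equation}
M_k(I)=\sup_{\alpha,\alpha'}\int_I\left||F_\alpha|^2-|F_{\alpha'}|^2\right|d\theta.
\end{equation}
Recall that two measures are mutually singular if they are concentrated on disjoint sets.

\begin{theorem}
For every convex core and every $\eta<1$ the following statements hold.

{\rm(i)} If $\chi$ is continuous and supported in $I$, then $\int\chi|F_\alpha|^2d\theta\to\sum_l\int\chi\,d\sigma_l$ as $k\to\infty$, uniformly in $\alpha$.

{\rm(ii)} $M_k(I)\to0$ as $k\to\infty$ if and only if the measures $\sigma_l$ are pairwise mutually singular on $I$. If they are not, then
\begin{equation}
\liminf_{K\to\infty}\frac1K\int_K^{2K}M_k(I)\,dk>0.\label{persist}
\end{equation}
\end{theorem}

In the proof, the positive constants $c$ and $C$ may depend on the core and on $I$. Put $B_l(\theta)=A_0(\theta_l)$. Only the finitely many $l$ with $|\theta_l|<\pi$ on $I$ matter. Since $A_\pm(\theta_l)=O(k^{-1/2})$ on $I$, theorem~1 gives
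\begin{equation}
F_\alpha=\sum_le^{2\pi i\alpha l}B_l+O(k^{-1/4})\qquad{\rm in}\ L^2(I).\label{FB}
\end{equation}
The phase in (\ref{A0}) has the $s$-derivative $2k\cos(\theta/2)\sin(\nu-\theta/2)$. This is monotone where the integrand is nonzero, and the factor $\cos_+$ has bounded variation. An integration by parts (van der Corput's lemma) shows that any subarc on which $|\nu-\theta/2|\ge\delta$ contributes to $A_0$ at most
\begin{equation}
C/(\delta\sqrt k).\label{vdc}
\end{equation}

{\it The weak limit.} We claim that, away from the singular directions,
\begin{equation}
B_l\overline{B_{l'}}\,d\theta\to\delta_{ll'}\,d\sigma_l\qquad{\rm weakly}.\label{weak}
\end{equation}
Take a smooth $\chi$ supported in $|\theta-\theta_*|<\delta$, with $\delta$ small. In the integral for $B_l$, shift the edge back by $l$ periods. Its integrand then depends on $\theta$ only through $\cos_+(\theta-\nu)e^{-ik\ve_\theta\cdot\vy}$. By (\ref{vdc}), up to $O(k^{-1/2})$ we may keep only the arc $|\nu-\theta_*/2+\pi\beta l|\le\delta$. These arcs do not overlap, and $\cos(\theta-\nu)\ge c$ on and between them. For two points $\vy=\vy(s)$ and $\vy'=\vy(s')$ of these arcs it follows that
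\[
|\partial_\theta\,\ve_\theta\cdot(\vy-\vy')|=\Bigl|\int_{s'}^s\cos(\theta-\nu)\,ds''\Bigr|\ge c|s-s'|.
\]
Write $\int\chi B_l\overline{B_{l'}}\,d\theta$ as a double integral over $s$ and $s'$. Two integrations by parts in $\theta$ bound its kernel by $Ck(1+k|s-s'|)^{-2}$. We substitute $s'=s+x/k$ and use dominated convergence. For $l\ne l'$ the limit is zero, because the arcs do not overlap. For $l=l'$, after undoing the shift, it is
\[
\frac1{2\pi}\int ds\int dx\int d\theta\,\chi(\theta)\cos^2(\theta_l-\nu)\,e^{ix[\sin(\theta_l-\nu)-\sin\nu]}.
\]
By Fourier inversion this equals (\ref{class}). A partition of unity now shows that the $B_l$ stay bounded in $L^2(I)$, and (\ref{weak}) extends to continuous $\chi$. Together with (\ref{FB}) this proves (i).

{\it Mutually singular measures.} If $\sigma_l$ and $\sigma_{l'}$ are mutually singular on $I$, there are continuous functions $0\le\chi\le1$ for which $\int_I\chi\,d\sigma_l$ and $\int_I(1-\chi)\,d\sigma_{l'}$ are both arbitrarily small. By the Schwarz inequality,
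\[
\fl \int_I|B_lB_{l'}|\,d\theta\le C\Bigl(\int_I\chi|B_l|^2d\theta\Bigr)^{1/2}+C\Bigl(\int_I(1-\chi)|B_{l'}|^2d\theta\Bigr)^{1/2}.
\]
Hence the left-hand side tends to zero, by (\ref{weak}). If this holds for all pairs, then (\ref{FB}) gives $M_k(I)\to0$.

{\it Overlapping measures.} Here stationary phase is not enough, since ${\cal L}$ need not have a density. We use convexity instead. For $|\theta|<\pi$, introduce on the arc of integration in (\ref{A0}) the coordinates
\[
\xi=\ve_{(\theta+\pi)/2}\cdot\vy,\qquad\zeta=2\cos\frac\theta2\,\left[h(\theta/2)-\ve_{\theta/2}\cdot\vy\right].
\]
The path difference $\zeta$ is a convex function of $\xi$ with minimum $0$, and
\[
\cos(\theta-\nu)\,ds=\cos\frac\theta2\,d\xi+\frac12\tan\frac\theta2\,d\zeta.
\]
The term with $d\zeta$ can be integrated exactly, so that
\begin{equation}
\fl |A_0(\theta)|=\sqrt{\frac{k}{2\pi}}\,\cos\frac\theta2\;|J(k)|+O(k^{-1/2}),\qquad J(k)=\int e^{ik\zeta}d\xi.\label{J}
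\end{equation}
Let $\lambda(x)$ be the length of the $\xi$-interval on which $\zeta\le x$. We show that any two integrals of this kind satisfy
\begin{equation}
\frac1K\int_K^{2K}|J_1(k)J_2(k)|\,dk\ge c\,\lambda_1(1/K)\,\lambda_2(1/K),\label{lower}
\end{equation}
with an absolute constant $c$.

The function $\lambda$ is concave, nondecreasing and eventually constant. Therefore $\lambda(x/K)/\lambda(1/K)$ is an average of the functions $\min(x,v)/\min(1,v)$ with respect to a probability measure in $v\ge0$; the value $v=0$ stands for the constant $1$. Accordingly, $J(K\kappa)/\lambda(1/K)$ is the same average of
\[
j_v(\kappa)=\frac{e^{i\kappa v}-1}{i\kappa\min(1,v)},\qquad j_0=1,\qquad1\le\kappa\le2.
\]
Put $f_v={\rm Im}\,j_v+c_0\,{\rm Re}\,j_v$ with $0<c_0<1$. For $v\le1$, the function $f_v$ lies between two absolute positive multiples of $v+c_0$. For $v\ge1$, it differs by at most $c_0$ from $(1-\cos\kappa v)/\kappa$. The latter function takes values in $[0,2]$ and exceeds an absolute positive constant on two thirds of the interval. Thus $\int_1^2f_vf_{v'}\,d\kappa$ is at least
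\[
c\,c_0^2,\qquad(\min(v,v')+c_0)(c-Cc_0)\qquad{\rm or}\qquad c-Cc_0,
\]
according as both, one or neither of $v,v'$ is at most $1$. Fix $c_0$ so small that $c-Cc_0>0$. Averaging over $v,v'$ and using $|{\rm Im}\,J+c_0{\rm Re}\,J|\le2|J|$, we obtain (\ref{lower}).

Suppose now that $\mu=\min(\sigma_l,\sigma_{l'})$, restricted to $I$, is nonzero for some $l\ne l'$. For $\theta_*$ in the support of $\mu$, let $\delta_*$ be the least $\delta$ with
\[
\delta\,\mu([\theta_*-\delta,\theta_*+\delta])\ge1/K.
\]
By compactness, $\delta_*\to0$ uniformly as $K\to\infty$. If $\theta\in I$ and $|\theta-\theta_*|\le\delta_*$, then by (\ref{class}) the arc $|\nu-\theta_l/2|\le\delta_*$ has length at least $1/(K\delta_*)$. It contains a zero of the path difference for the angle $\theta_l$, and $|d\zeta/ds|\le2\delta_*$ on it. Hence $\lambda(1/K)\ge1/(4K\delta_*)$ for large $K$. The same is true for $\theta_{l'}$.

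By Vitali's covering lemma, there are finitely many disjoint intervals $|\theta-\theta_*|<\delta_*/4$ whose threefold enlargements cover the support of $\mu$. By the minimality of $\delta_*$, each enlargement has $\mu$-measure less than $4/(3K\delta_*)$. On the other hand, at least half of each interval lies in $I$, and there (\ref{lower}) bounds the average of $k|J_1J_2|$ from below by $c/(K\delta_*^2)$. Integrating over the intervals and using (\ref{J}), we get
\begin{equation}
\liminf_{K\to\infty}\frac1K\int_K^{2K}dk\int_I|B_lB_{l'}|\,d\theta\ge c\,\mu(I).\label{overlap}
\end{equation}

It remains to exclude cancellations between different pairs of windings. For a vector $z$ indexed by the finitely many relevant windings, put
\[
\fl P_z(\alpha)=\Bigl|\sum_nz_ne^{2\pi i\alpha n}\Bigr|^2,\qquad Y(z)=\int_0^1\!\!\int_0^1|P_z(\alpha)-P_z(\alpha')|\,d\alpha\,d\alpha'.
\]
If $Y(z)=0$, at most one component of $z$ is nonzero, since otherwise the two extreme nonzero components produce a nonzero highest harmonic in $P_z$. By compactness and homogeneity, for each $\delta>0$ there is a $C_\delta$ with $|z_lz_{l'}|\le\delta|z|^2+C_\delta Y(z)$. We set $z_n=B_n(\theta)$, integrate over $I$ and use (\ref{FB}):
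\[
\int_I|B_lB_{l'}|\,d\theta\le C\delta+C_\delta\left[M_k(I)+O(k^{-1/4})\right].
\]
For small $\delta$, this and (\ref{overlap}) give (\ref{persist}). Theorem~2 is proved.

In particular, if ${\cal L}$ is absolutely continuous, the interference pattern is explicit:
\begin{equation}
\fl F_\alpha=-\sum_{|\theta_l|<\pi}\sqrt{\frac12{\cal L}'\!\left(\frac{\theta_l}2\right)\cos\frac{\theta_l}2}\;\exp\left[2\pi i\alpha l-2ikh\!\left(\frac{\theta_l}2\right)\cos\frac{\theta_l}2\right]+o(1)\label{ray}
\end{equation}
in $L^2(I)$. To see this, take $\theta$ such that the distribution function of ${\cal L}$ is differentiable at $\theta/2$. On the arc $|\nu-\theta/2|<\Lambda/\sqrt k$, the substitution $s=s_0+x/\sqrt k$ turns (\ref{A0}), in the limit, into a truncated Fresnel integral with phase $x^2\cos(\theta/2)/{\cal L}'$, or into zero if ${\cal L}'=0$. The rest is $O(1/\Lambda)$ by (\ref{vdc}). Letting $\Lambda\to\infty$ gives the terms of (\ref{ray}) almost everywhere. Their norms converge by (\ref{weak}), so the convergence also holds in $L^2(I)$. For a circle, ${\cal L}'=h=r_{\rm c}$, and (\ref{ray}) reduces to equation (40) of \cite{SV1}.

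\section{Discussion}

Let us say that the effect persists if $M_k(I)$ fails to tend to zero for some $I$. By (\ref{class}), the measure $\sigma_l$ at the angle $\theta$ comes from ${\cal L}$ at $\nu=\theta/2+\pi\beta l$, with $|\nu|<\pi/2$. Two windings thus involve two illuminated normals which differ by a nonzero multiple of $\pi\beta$. A change in the direction of incidence shifts the illuminated interval along the $\nu$-axis. Theorem~2 therefore gives the following classification.

\begin{itemize}
\item For $\eta\le0$ there is no such pair of normals. The effect persists for no convex core, and $M_k(I)=O(k^{-1/4})$ by (\ref{FB}).

\item For $0<\eta\le1/2$ only the difference $\pi\beta$ is possible, and it occurs in the double-image region $|\varphi|<\pi\eta/\beta$. The effect persists for some direction of incidence if and only if ${\cal L}$ and its translate by $\pi\beta$ are not mutually singular. It persists for every smooth core of positive curvature. For a regular polygon centred at the apex, it persists at a suitable incidence if the number of sides is even, and it disappears at every incidence if that number is odd.

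\item For $1/2<\eta<1$ the difference $2\pi\beta$ is possible, so a piece of the edge can be illuminated twice. Since ${\cal L}$ has period $2\pi\beta$, the effect persists at a suitable incidence for every convex core.
\end{itemize}

The singular directions are excluded from this classification, but theorem~1 covers them. For $\eta<0$, the terms with $l\ne0$ in (\ref{main}) are $O(k^{-1/2})$ on $|\theta|<\pi\beta$. The whole amplitude, peaks included, is then independent of the flux up to the stated error. For $\eta=0$ the two terms (\ref{Apm}) meet in the forward direction with the relative phase $e^{2\pi i\alpha}$. This extends the flux-dependent Fraunhofer peak of \cite{SV2} to all convex cores.

The question raised in \cite{SV1} can now be answered. A ray reflected from a convex core sweeps an angle of less than $\pi$ around the apex. Two such rays can have common initial and final directions and different windings only if the full angle $2\pi\beta$ is less than $2\pi$, which singles out positive deficit angles. When both families of rays send probability into the same set of directions, the flux modulates the cross section by a finite amount, however short the wavelength. The classical limit is nevertheless intact: by theorem~2(i), a detector of fixed angular resolution placed away from the peaks records the classical cross section as $k\to\infty$.

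Convexity and the Dirichlet condition are both used in (\ref{half}) and (\ref{morrey}). Nonconvex cores and other boundary conditions are not covered by these results.

\end{document}
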